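\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\setlist[enumerate]{label={(\alph*)},itemsep=0.2em}

\DeclareMathOperator*{\argmin}{arg\,min}
\DeclareMathOperator*{\essinf}{ess\,inf}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\En}{\mathbb{E}_n}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pto}{\overset{p}{\to}}
\newcommand{\dto}{\overset{d}{\to}}

\begin{document}
\title{Optimal Categorical Instruments under Unknown Dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent This paper studies instrumental variable estimation with many categories, such as judges, when observations in the same category are dependent in an unknown way, so that leave-out estimators are biased. I derive the asymptotic power envelope over all one-sided confidence intervals that remain valid under a bound on the average within-category covariance, and I propose a fused instrumental variable estimator (FIV) that attains it. Category sizes may grow at any polynomial rate, and the optimal instrument need not have finite support. The efficiency bound for conventional, asymptotically unbiased inference is that of an instrument that records only a latent type, where types are separated by the points at which the distribution of the optimal instrument has almost no mass. I give necessary and sufficient conditions for root-$n$ inference and for oracle efficiency, and I find the exact limit on precision when a positive density makes root-$n$ inference impossible.
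\end{abstract}

\section{Introduction}

In examiner designs, the instrument is the identity of a judge and the optimal instrument is that judge's leniency. With $J$ judges and $n$ cases, noise in estimated leniency biases two-stage least squares once $J$ is of order $\sqrt n$. The jackknife IV estimator (JIVE) of Angrist, Imbens and Krueger (1999) removes this bias by leaving each case out of its own instrument. The categorical IV estimator (CIV) of Wiemann (2023) removes it by sorting judges into a few groups, and is oracle efficient when leniency has a known finite number of support points. With independent cases and growing caseloads, however, JIVE is oracle efficient without a support restriction (Chao et al., 2012). First-order theory then gives no reason to group.

Applied researchers often do not assume independence. Of the 65 judge designs surveyed by Ligtenberg and Woutersen (2024), 30 cluster on the judge in their main specification. If any two cases of a judge may be correlated, a jackknife would have to leave out the whole docket. Wiemann (2023) notes this, suggests that grouping may survive weak dependence, and leaves the matter open. The underlying question is what can be learned from such a design, and with which instrument.

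This paper answers the question in the same ``moderately many instruments'' regime, in which the average caseload $m=n/J$ grows at an arbitrary polynomial rate. The researcher knows neither an ordering of the cases nor a finer level of clustering. Apart from tail conditions, dependence is restricted only by a bound $B/m$ on the average covariance between different cases of a judge. I derive the exact power envelope in this model and construct an estimator, FIV, that attains it without knowing the distribution of leniency. There are three main consequences.

First, latent types arise without being assumed. The smallest variance compatible with conventional $t$-statistic inference is
\[
\sigma^2\big/\Var\big(\E[\,\text{leniency}\mid\text{type}\,]\big),
\]
where $\sigma^2$ is the error variance and a type is a maximal range of judges that is not interrupted by a sufficiently deep valley of the leniency distribution. No such procedure can benefit from variation in leniency within a type.

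Second, a restriction akin to finite support is necessary for oracle efficiency. When $J$ is proportional to $\sqrt n$, the oracle variance is attainable if and only if there is no interval on which the leniency density is bounded away from zero. Under finite support, FIV attains it at every growth rate, without knowing the number of support points or $B$.

Third, when leniency has a positive continuous density and $J/\sqrt n\to\infty$, root-$n$ inference is impossible. The best precision is of order $1/m$, and I find its exact constant. The instrument that approaches this constant typically splits the judges into just two groups.

The idea behind FIV is visible in a short heuristic calculation. Let $\pi_j$ be the leniency of judge $j$, with density $g$. Let $x_j=\pi_j+\bar V_j$ be the judge's treatment rate and $\bar U_j$ the mean structural error. For a smooth increasing instrument $h(x_j)$,
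\begin{equation}\label{eq:heuristic}
\E\big[h(x_j)\bar U_j\big]\approx\Cov(\bar U_j,\bar V_j)\int g\,dh .
\end{equation}
The jackknife works on the first factor, but it removes only the part due to a case's covariance with itself. The researcher also controls the second factor, which is small when $h$ increases only where there are few judges. FIV fits the first stage with a penalty on $\int g\,dh$. The penalty fuses judges in crowded regions and separates them in valleys.

The converse shows that no other use of the case-level data does better. Leniency is unobserved, so a judge's true leniency can be moved by a multiple of $m^{-1/2}$, in a way that depends on the sign of $\bar U_j$, without changing the data. A chain of such moves can make a false coefficient satisfy the exclusion restriction exactly. How far the coefficient can be moved is limited by the number of judges at each link of the chain, and this limit matches \eqref{eq:heuristic}.

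\textit{Related Literature.} Three lines of work are closest. The first concerns many instruments with dependent data. Frandsen, Leslie and McIntyre (2025), Ligtenberg and Woutersen (2024), and Wu, Shi and Guo (2026) leave out known clusters. Mikusheva, S{\o}lvsten and Jing (2025) build instruments from a known pattern of within-cluster exclusion restrictions. To be used with judge indicators, such constructions need pairs of cases of the same judge that are known to be uncorrelated. No such pair is available here.

The second concerns optimal instruments (Chamberlain, 1987; Belloni et al., 2012) and grouping. Discrete heterogeneity is an assumption in Bonhomme and Manresa (2015) and Wiemann (2023), and an approximation device in Bonhomme, Lamadon and Manresa (2022). Grouping on a noisy regressor goes back to Wald (1940). Neyman and Scott (1951) showed that particular grouping estimators are consistent essentially only if the latent regressor has gaps in its support. The relevance of gaps is their insight. I obtain exact bounds over all procedures, for distributions with or without gaps.

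The third supplies the tools. Trading variance against worst-case bias, and certifying optimality by a two-point test, follows Donoho (1994) and Armstrong and Koles\'ar (2018, 2021). In that work the set of possible biases is given. Here it has to be derived from the latent structure, and it depends on a distribution that must be estimated. Total variation penalties and taut strings are studied by Mammen and van de Geer (1997) and Davies and Kovac (2001), and Bondell and Reich (2009) use such penalties to fuse factor levels. Feng et al.\ (2024) meet a related concave majorant of the density-quantile function in convex $M$-estimation. The covariance correction in FIV is in the spirit of Deaton (1985) and Chesher (1991).

\textit{Outline.} Section \ref{sec:estimator} sets up the model and defines FIV. Section \ref{sec:theory} contains the results, Section \ref{sec:examples} works through three examples, and Section \ref{sec:conclusion} closes with limitations. Proofs are in the appendix.

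\textit{Notation.} The law $P_n$ of the data, including the coefficients, may change with $n$. For case-level variables $A$ and $A'$, $\bar A_j$ is the mean and $s_j^{AA'}$ the sample covariance (with divisor $N_j-1$) over the $N_j$ cases of judge $j$. For judge-level variables, $\En a\equiv n^{-1}\sum_jN_ja_j$, and $\Var_n$ and $\Cov_n$ use the same weights. A distribution and its distribution function share a symbol. Means and variances of functions on $[0,1]$ refer to the uniform distribution. I fix $\alpha\in(0,1/2)$ and put $z\equiv\Phi^{-1}(1-\alpha)$.

\section{The Fused Instrumental Variable Estimator}\label{sec:estimator}

Judge $j=1,\dots,J$ hears cases $i=1,\dots,N_j$. Let $n=\sum_jN_j$ and $m=n/J$. The researcher observes
\[
Y_{ij}=\beta_0+D_{ij}\tau_0+U_{ij},\qquad D_{ij}=\pi_j+V_{ij},
\]
and is interested in $\tau_0$. The leniencies $\pi_j$ are unobserved and may be fixed or random. In all assumptions, $C\ge1$ is some constant that does not depend on $n$ or $j$, and the conditions are required for all large $n$.

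\begin{assumption}\label{as:rate}
The caseloads are nonrandom, $1/C\le N_j/m\le C$, and $n^{1/C}\le m\le n^{1-1/C}$.
\end{assumption}

\begin{assumption}\label{as:dep}
$ $
\begin{enumerate}
\item The dockets $\big(\pi_j,(U_{ij},V_{ij})_{i\le N_j}\big)$ are independent across $j$, and $\E[U_{ij}\mid\pi_j]=\E[V_{ij}\mid\pi_j]=0$.
\item For a known $B>0$,
\[
\bigg|\frac{1}{N_j(N_j-1)}\sum_{i\ne k}\E[U_{ij}V_{kj}\mid\pi_j]\bigg|\le\frac Bm .
\]
\end{enumerate}
\end{assumption}

Covariances of this order arise from unrecorded shifts of bounded size, from short-range serial dependence in an unknown order, and from judge-level shocks with variance of order $1/m$. They are small, but they matter in exactly the regime for which the jackknife was designed. The JIVE moment $n^{-1/2}\sum_j\sum_{i\ne k}U_{ij}D_{kj}/(N_j-1)$ can have a mean as large as
\[
\lambda_n\equiv BJ/\sqrt n .
\]

Let $x_j\equiv\bar D_j$ and $\hat F(t)\equiv\En\one\{x\le t\}$. For a small $\eta=\eta_n$, take the bandwidth $r\equiv m^{-1/2}\eta^{-2}$ and define the price of separating judges at $t$ by
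\[
\hat p(t)\equiv\lambda_n\,\frac{\hat F[t-r,t+r]+J^{-1/2}}{2r}.
\]
The first stage is
\begin{equation}\label{eq:firststage}
\hat h\in\argmin_h\ \En\big(x-h(x)\big)^2+\frac{2}{\delta_n}\int\hat p\,dh ,
\end{equation}
where $h$ ranges over nondecreasing, left-continuous step functions. The parameter $\delta_n>0$ directs power at coefficients a distance $\delta_n/\sqrt n$ from the truth. The number of groups is not specified. Lemma \ref{lem:algebra} shows that \eqref{eq:firststage} is an isotonic regression, so it can be solved exactly in $O(J\log J)$ operations.

Next, the jumps are smoothed. Let $\zeta$ be the sum of independent uniform variables on $[-(1-2\eta),1-2\eta]$ and $[-\eta,\eta]$, and put $\tilde h(x)\equiv\E_\zeta\,\hat h(x-r\zeta)$. With $\hat f_j\equiv\tilde h(x_j)-\En\tilde h(x)$, the FIV estimator is
\[
\hat\tau\equiv\frac1{n\hat A}\sum_j\Big(N_j\hat f_j\bar Y_j-\tilde h'(x_j)s_j^{YD}\Big),
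\qquad
\hat A\equiv\frac1n\sum_j\Big(N_j\hat f_jx_j-\tilde h'(x_j)s_j^{DD}\Big).
\]
If $\tilde h$ is the identity, this is JIVE with a centered instrument. If $\tilde h$ is flat around every judge, it is a grouped estimator of the CIV form.

For inference, let $\hat U_j\equiv\bar Y_j-\En\bar Y-\hat\tau(x_j-\En x)$ and define
\[
\hat\Lambda\equiv\Var_n\hat h(x),\qquad\hat b\equiv\int\hat p\,d\hat h,\qquad\hat s^2\equiv\frac1n\sum_jN_j^2\hat f_j^2\hat U_j^2 .
\]
Here $\hat b$ bounds the bias and $\hat s^2$ is a judge-clustered variance. The lower and upper confidence bounds are
\begin{equation}\label{eq:ci}
\hat\tau_\mp\equiv\hat\tau\mp\frac{(1+1/\log n)\,\hat b+z\hat s}{\sqrt n\,\hat A}.
\end{equation}
They are set to $\mp\infty$ if $\hat\Lambda<1/\log n$ or $\hat A\le0$.

\section{Asymptotic Theory}\label{sec:theory}

Theorem \ref{thm:valid} establishes coverage. Theorem \ref{thm:main}, the main result, gives the power envelope and shows that FIV attains it. Corollaries \ref{cor:types} and \ref{cor:normal} draw out the role of latent types, and Theorem \ref{thm:slow} treats a case in which root-$n$ inference fails.

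\begin{assumption}\label{as:tails}
$ $
\begin{enumerate}
\item $|\pi_j|\le C$ and $\E[m\bar U_j^2\mid\pi_j]\ge1/C$.
\item Each $\xi\in\{\sqrt m\,\bar U_j,\sqrt m\,\bar V_j,s_j^{UV},s_j^{VV}\}$ satisfies $\Pr(|\xi|>y\mid\pi_j)\le C\exp(-y^{1/C})$ for all $y>0$.
\end{enumerate}
\end{assumption}

Part (b) says that dependence is weak enough for judge means to concentrate at the usual rate. By Hoeffding's inequality it holds, for example, if errors are bounded and each docket splits into independent, unobserved groups of bounded size.

\begin{assumption}\label{as:tuning}
The tuning parameters are nonrandom, $\eta=n^{-o(1)}$, $\eta(\log n)^k\to0$ for every $k$, and $0<\delta_n=O(1+\lambda_n)$.
\end{assumption}

One admissible choice is $\eta=\exp(-\sqrt{\log n})$. Call a sequence of statistics $L_n$ a \emph{valid lower bound} if $\liminf_n\Pr(L_n\le\tau_0)\ge1-\alpha$ under every sequence $(P_n)$ that satisfies Assumptions \ref{as:rate}--\ref{as:tails} with the given $B$ and caseloads. All statements about lower bounds carry over to upper bounds on replacing $Y$ by $-Y$.

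\begin{theorem}\label{thm:valid}
Under Assumption \ref{as:tuning}, $\hat\tau_-$ is a valid lower bound.
\end{theorem}
\begin{proof}
See Appendix \ref{app:expansion}.
\end{proof}

Coverage thus needs no condition on how leniencies are distributed. Power does depend on their distribution. For a distribution $G$ and radii $\rho_n$, let
\[
W_n(t)\equiv\lambda_n\frac{G[t-\rho_n,t+\rho_n]}{2\rho_n},\qquad W_n(q,\gamma)\equiv\inf\{W_n(t):|G(t)-q|<\gamma\},
\]
with $\inf\emptyset=\infty$. The second quantity is the price of the cheapest split near rank $q$.

\begin{assumption}\label{as:price}
The $\pi_j$ are i.i.d.\ from a fixed nondegenerate $G$. There is a function $w:(0,1)\to[0,\infty]$ such that, for every $q$ and every sequence $\rho_n=m^{-1/2}n^{o(1)}$,
\begin{equation}\label{eq:price}
w(q)=\lim_{\gamma\downarrow0}\liminf_nW_n(q,\gamma)=\lim_{\gamma\downarrow0}\limsup_nW_n(q,\gamma).
\end{equation}
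\end{assumption}

The limiting price $w$ is lower semicontinuous by construction. Assumption \ref{as:price} asks only that it exist, and the next result shows that this excludes no shape of $G$. Write $g$ for the density of the absolutely continuous part of $G$.

\begin{proposition}\label{prop:price}
Let Assumption \ref{as:rate} hold and let $G$ be any compactly supported distribution.
\begin{enumerate}
\item If $\lambda_n\to\lambda\in[0,\infty)$, then \eqref{eq:price} holds with $w(q)=\lim_{\gamma\downarrow0}\essinf\{\lambda g(t):|G(t)-q|<\gamma\}$.
\item Every sequence of sample sizes has a subsequence along which the following is true for all but countably many $a\in(0,1)$: if $m=n^{a+o(1)}$, then \eqref{eq:price} holds with $w\in\{0,\infty\}$.
\item If the support of $G$ is nowhere dense, then \eqref{eq:price} holds with $w=0$ on the closure of $G(\mathbb R)$ and $w=\infty$ elsewhere.
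\end{enumerate}
\end{proposition}
\begin{proof}
See Appendix \ref{app:rest}.
\end{proof}

Let $Q$ be the quantile function of $G$ and $\mu$ its mean. Put $\Theta(q)\equiv\int_0^qQ$ and $w(0)=w(1)=0$. For $\delta>0$, let $\Gamma_\delta$ be the greatest convex minorant of $\Theta+w/\delta$ on $[0,1]$, and define
\[
h_\delta\equiv\Gamma_\delta',\qquad\Lambda(\delta)\equiv\Var(h_\delta).
\]
The function $h_\delta$ is the population version of \eqref{eq:firststage}, written as a function of a judge's rank.

I evaluate power where the classical bound $\sigma^2/\Var(\pi)$ would apply if independence were known. Call $(P_n)$ a \emph{benchmark} if Assumptions \ref{as:rate}--\ref{as:tails} hold, the $\pi_j$ are i.i.d.\ from a fixed nondegenerate $G$, and given $\pi_j$ the cases of judge $j$ are i.i.d.\ with $\E[U_{ij}^2\mid\pi_j]=\sigma^2$. The error distribution is otherwise unrestricted. In particular, $D_{ij}$ may be binary.

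\begin{theorem}\label{thm:main}
Consider a benchmark that satisfies Assumption \ref{as:price}, and fix $\delta>0$.
\begin{enumerate}
\item Every valid lower bound $L_n$ satisfies
\[
\limsup_n\ \Pr\Big(L_n>\tau_0-\frac{\delta}{\sqrt n}\Big)\le\Phi\bigg(\frac{\delta\sqrt{\Lambda(\delta)}}{\sigma}-z\bigg).
\]
\item If $\Lambda(\delta)>0$ and Assumption \ref{as:tuning} holds with $\delta_n=\delta$, then for $L_n=\hat\tau_-$ the probability converges to the right-hand side.
\end{enumerate}
\end{theorem}
\begin{proof}
See Appendix \ref{app:lower} for (a) and Appendix \ref{app:limit} for (b).
\end{proof}

Part (a) covers all functions of the case-level data, including those tailored to the benchmark. It also holds although the cases are in fact independent, so the cost of robustness cannot be avoided by testing for dependence. If $\Lambda(\delta)=0$, the envelope is the trivial power $\alpha$.

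Define the \emph{types} as the connected components of the open set $\{q\in(0,1):w(q)>0\}$. Let $h_0$ equal the average of $Q$ on each type, and $Q$ itself where $w=0$. Then $\Lambda_0\equiv\Var(h_0)$ is the between-type variance of leniency. Call a valid lower bound \emph{conventional with variance $s^2>0$} if $\sqrt n(L_n-\tau_0)\dto N(-zs,s^2)$ at the benchmark. This is the behavior of an asymptotically unbiased normal estimator minus $z$ standard errors.

\begin{corollary}\label{cor:types}
Consider a benchmark that satisfies Assumption \ref{as:price}.
\begin{enumerate}
\item A valid lower bound with $L_n-\tau_0=O_p(n^{-1/2})$ exists if and only if $w(q)<\infty$ for some $q\in(0,1)$.
\item A conventional lower bound exists if and only if $w(q)=0$ for some $q\in(0,1)$. The smallest possible variance is then $\sigma^2/\Lambda_0$, and FIV attains it if $\delta_n\downarrow0$ slowly enough.
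\item This variance equals the oracle variance $\sigma^2/\Var(\pi)$ if and only if $Q$ is constant on every type. If $\lambda_n\to\lambda\in(0,\infty)$, this holds if and only if $\essinf g=0$ on every interval.
\end{enumerate}
\end{corollary}
\begin{proof}
See Appendix \ref{app:rest}.
\end{proof}

By Proposition \ref{prop:price}(b), the price typically takes only the values $0$ and $\infty$. In that case $h_\delta=h_0$ for all $\delta$, so one estimator attains the entire envelope. The choice of $B$ is then immaterial too, including when cases really are dependent.

\begin{corollary}\label{cor:normal}
Let Assumptions \ref{as:rate}, \ref{as:dep}(a) and \ref{as:tails}--\ref{as:price} hold with $w\in\{0,\infty\}$ and $\Lambda_0>0$. Compute FIV with any fixed $B>0$ and $\delta_n=\delta>0$.
\begin{enumerate}
\item $\hat A\pto\Lambda_0$ and $\sqrt n\,\hat A(\hat\tau-\tau_0)/\hat s\dto N(0,1)$.
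\item If $Q$ is constant on every type, then
\[
\En\big(\tilde h(x)-\pi\big)^2\pto0\qquad\text{and}\qquad\frac1{\sqrt n}\sum_{j}\sum_i\big(\tilde h(x_j)-\pi_j\big)U_{ij}\pto0 .
\]
This remains true if the $x_j$ are replaced throughout by any $\hat x_j$ with $\max_j|\hat x_j-x_j|=O_p(n^{-1/2})$.
\end{enumerate}
\end{corollary}
\begin{proof}
See Appendix \ref{app:rest}.
\end{proof}

Part (b) says that $\tilde h(x_j)$ can stand in for the oracle instrument. The perturbation allows judge means from which bounded controls have been removed with a root-$n$ consistent coefficient, as in Wiemann (2023).

Finally, suppose that $G$ has a density $g$ that is continuous and positive on its support, a compact interval. If $\lambda_n\to\infty$, then $w=\infty$ on $(0,1)$ and root-$n$ inference is impossible. What remains possible is determined by the Stein kernel (Stein, 1986),
\[
\chi(t)\equiv\E\big[(\pi-\mu)\one\{\pi>t\}\big]\big/g(t).
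\]

\begin{theorem}\label{thm:slow}
Consider a benchmark with such a $G$ and with $\lambda_n\to\infty$. Let $\Delta^*\equiv B/\max_t\chi(t)$.
\begin{enumerate}
\item If $0<\Delta<\Delta^*$, every valid lower bound has $\limsup_n\Pr(L_n>\tau_0-\Delta/m)\le\alpha$.
\item If $\Delta>\Delta^*$ and Assumption \ref{as:tuning} holds with $\delta_n=\Delta\sqrt n/m$, then $\Pr(\hat\tau_->\tau_0-\Delta/m)\to1$. The limiting instrument increases only where $\chi\ge B/\Delta$.
\end{enumerate}
\end{theorem}
\begin{proof}
See Appendix \ref{app:rest}.
\end{proof}

If $\chi$ has a unique maximizer, the standardized instrument approaches a split into ``strict'' and ``lenient'' judges as $\Delta\downarrow\Delta^*$, even though leniency is continuous. For comparison, the worst-case bias of the JIVE moment corresponds to the constant $B/\Var(\pi)$. This is strictly larger than $\Delta^*$, because $\Var(\pi)=\E\chi(\pi)$ and $\chi$ vanishes at the ends of the support.

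\section{Examples}\label{sec:examples}

\textit{Finite support.} By Proposition \ref{prop:price}(c), the types are the rank intervals of the support points. FIV is oracle efficient at every growth rate allowed by Assumption \ref{as:rate}, and Corollary \ref{cor:normal} applies under dependence. The same is true for any nowhere dense support, even an infinite one with no minimum separation.

\textit{Uniform leniency.} Let $G$ be uniform on $[0,1]$ and $\lambda_n\to\lambda\in(0,\infty)$. Then $w=\lambda$ on $(0,1)$, so root-$n$ confidence bounds exist but conventional ones do not. For $\delta\le8\lambda$, $\Lambda(\delta)=0$. For $\delta>8\lambda$, the minorant follows the tangents to $q^2/2+\lambda/\delta$ from $(0,0)$ and $(1,1/2)$, which touch at $q_0=\sqrt{2\lambda/\delta}$ and $1-q_0$. Hence
\[
h_\delta(q)=\min\{\max\{q,q_0\},1-q_0\},\qquad\Lambda(\delta)=(1-2q_0)^2(1+4q_0)/12 .
\]
The optimal instrument is winsorized leniency.

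\textit{A valley without a gap.} Let $g(t)\propto|t|^p$ on $[-1,1]$ with $p>0$, and let $m=n^{a+o(1)}$. The cheapest split costs $n^{1/2-a-ap/2+o(1)}$ at the median and $n^{1/2-a+o(1)}$ at every other rank. If $a>1/2$, the oracle variance is attainable. If $1/(2+p)<a<1/2$, there are exactly two types. The efficient instrument is then binary, and its efficiency relative to the oracle is $1-(p+2)^{-2}$. If $a<1/(2+p)$, root-$n$ inference is impossible.

\section{Conclusion}\label{sec:conclusion}

When the cases of a judge may be dependent in an unknown way, the information in a judge design is determined by how cheaply the leniency distribution can be split. FIV attains the resulting power envelope, and conventional inference can use only the variation between latent types. This gives a first-order reason for grouping categories that is absent under independence.

The efficiency results assume a scalar treatment, constant effects, a fixed leniency distribution, a homoskedastic benchmark, and no controls beyond an intercept. Where the price is positive and finite, the researcher must supply $B$ and a target $\delta$. The conditions on $\eta$ are asymptotic, and I have not studied finite-sample tuning or performance.

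\section*{References}
\begingroup\small
\setlength{\parindent}{-1.5em}\setlength{\leftskip}{1.5em}\setlength{\parskip}{0.2em}
\hspace*{-1.5em}Angrist, J. D., Imbens, G. W., and Krueger, A. B. (1999). Jackknife instrumental variables estimation. \emph{Journal of Applied Econometrics}, 14, 57--67.

Armstrong, T. B. and Koles\'ar, M. (2018). Optimal inference in a class of regression models. \emph{Econometrica}, 86, 655--683.

Armstrong, T. B. and Koles\'ar, M. (2021). Sensitivity analysis using approximate moment condition models. \emph{Quantitative Economics}, 12, 77--108.

Belloni, A., Chen, D., Chernozhukov, V., and Hansen, C. (2012). Sparse models and methods for optimal instruments with an application to eminent domain. \emph{Econometrica}, 80, 2369--2429.

Bondell, H. D. and Reich, B. J. (2009). Simultaneous factor selection and collapsing levels in ANOVA. \emph{Biometrics}, 65, 169--177.

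Bonhomme, S., Lamadon, T., and Manresa, E. (2022). Discretizing unobserved heterogeneity. \emph{Econometrica}, 90, 625--643.

Bonhomme, S. and Manresa, E. (2015). Grouped patterns of heterogeneity in panel data. \emph{Econometrica}, 83, 1147--1184.

Chamberlain, G. (1987). Asymptotic efficiency in estimation with conditional moment restrictions. \emph{Journal of Econometrics}, 34, 305--334.

Chao, J. C., Swanson, N. R., Hausman, J. A., Newey, W. K., and Woutersen, T. (2012). Asymptotic distribution of JIVE in a heteroskedastic IV regression with many instruments. \emph{Econometric Theory}, 28, 42--86.

Chesher, A. (1991). The effect of measurement error. \emph{Biometrika}, 78, 451--462.

Davies, P. L. and Kovac, A. (2001). Local extremes, runs, strings and multiresolution. \emph{Annals of Statistics}, 29, 1--65.

Deaton, A. (1985). Panel data from time series of cross-sections. \emph{Journal of Econometrics}, 30, 109--126.

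Donoho, D. L. (1994). Statistical estimation and optimal recovery. \emph{Annals of Statistics}, 22, 238--270.

Feng, O. Y., Kao, Y.-C., Xu, M., and Samworth, R. J. (2024). Optimal convex $M$-estimation via score matching. arXiv:2403.16688.

Frandsen, B., Leslie, E., and McIntyre, S. (2025). Cluster jackknife instrumental variables estimation. \emph{Review of Economics and Statistics}.

Ligtenberg, J. W. and Woutersen, T. (2024). Multidimensional clustering in judge designs. arXiv:2406.09473.

Mammen, E. and van de Geer, S. (1997). Locally adaptive regression splines. \emph{Annals of Statistics}, 25, 387--413.

Mikusheva, A., S{\o}lvsten, M., and Jing, B. (2025). Estimation and exclusion restrictions in clustered linear models. arXiv:2508.12860.

Neyman, J. and Scott, E. L. (1951). On certain methods of estimating the linear structural relation. \emph{Annals of Mathematical Statistics}, 22, 352--361.

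Robertson, T., Wright, F. T., and Dykstra, R. L. (1988). \emph{Order Restricted Statistical Inference}. Wiley.

Stein, C. (1986). \emph{Approximate Computation of Expectations}. Institute of Mathematical Statistics.

van der Vaart, A. W. (1998). \emph{Asymptotic Statistics}. Cambridge University Press.

Wald, A. (1940). The fitting of straight lines if both variables are subject to error. \emph{Annals of Mathematical Statistics}, 11, 284--300.

Wiemann, T. (2023). Optimal categorical instrumental variables. arXiv:2311.17021.

Wu, J., Shi, H., and Guo, X. (2026). Inference for the cluster jackknife instrumental variables estimator with many instruments. arXiv:2612.05009.
\par\endgroup

\appendix
\section{Proofs}

Appendix \ref{app:first} bounds the bias of the fitted instrument and shows that it is close to a nonrandom one. Appendix \ref{app:expansion} proves coverage, and Appendix \ref{app:limit} computes the power of FIV. Appendix \ref{app:lower} proves that this power cannot be exceeded. Appendix \ref{app:rest} collects the remaining proofs.

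\textbf{Notation.} Let $\eps\equiv m^{-1/2}$, $\omega_j\equiv N_j/m$, $u_j\equiv\bar U_j/\eps$, $v_j\equiv\bar V_j/\eps$, and $s_j\equiv s_j^{UV}$. Then $x_j=\pi_j+\eps v_j$, $\En a=J^{-1}\sum_j\omega_ja_j$, $\lambda_n=B\eps\sqrt J$, and $\eps/r=\eta^2$. Expanding the sample covariance gives
\[
c_j\equiv u_jv_j-\frac{s_j}{\omega_j}=\frac{m}{N_j(N_j-1)}\sum_{i\ne k}U_{ij}V_{kj}.
\]
Let $B_0\equiv\max_j|\E[c_j\mid\pi_j]|$. From now on $C$ may change from line to line. We have $B_0\le C$ under Assumption \ref{as:tails}, $B_0\le B$ under Assumption \ref{as:dep}(b), and $B_0=0$ at a benchmark.

A nonrandom sequence is \emph{negligible} if it is $o((\log n)^{-k})$ for every $k$, and $\kappa_n\ge1/J$ denotes a generic negligible sequence. A term that is $O_p(\kappa_n)$ is bounded by the negligible sequence $\sqrt{\kappa_n}$ with probability approaching one (w.p.a.1). By Assumptions \ref{as:rate} and \ref{as:tuning}, the sequences $\eta$, $r$, $r/\lambda_n=\eta^{-2}/(B\sqrt J)$, and $r\delta_n/\lambda_n$ are negligible.

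By Assumption \ref{as:tails} and a union bound, there is a power $L$ of $\log n$ such that, w.p.a.1,
\begin{equation}\label{eq:trunc}
\max_j\max\{|u_j|,|v_j|,|s_j|,s_j^{VV}\}\le L,\qquad\text{so that}\qquad\max_j|x_j-\pi_j|\le\eta r/2 .
\end{equation}
Pathwise bounds are stated on this event. Appendices \ref{app:first} and \ref{app:expansion} use Assumptions \ref{as:rate}, \ref{as:dep}(a), \ref{as:tails} and \ref{as:tuning}. There I condition on the leniencies and label judges so that $\pi_1\le\dots\le\pi_J$. All bounds are uniform in the leniencies, so they also hold unconditionally.

\subsection{Bias and Stability of $\hat h$}\label{app:first}

For a sequence $d=(d_j)$, write $\|d\|_v\equiv\max_j|d_j|+\sum_j|d_{j+1}-d_j|$.

\begin{lemma}\label{lem:tools}
$ $
\begin{enumerate}
\item Let $\xi_j$ be independent, $F_n(I)\equiv\En\one\{\xi\in I\}$, and $F\equiv\E F_n$. Then w.p.a.1, for all intervals $I$,
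\[
|F_n(I)-F(I)|\le2J^{-1/8}\big(F(I)+J^{-1/2}\big).
\]
\item Let $a_j$ be independent with mean zero and $\E a_j^4\le C$. The supremum of $|J^{-1/2}\sum_ja_jd_j|$ over $\|d\|_v\le1$ is $O_p(1)$. For $\kappa\in[1/J,1]$, the supremum over those $d$ that also satisfy $\En d^2\le\kappa$ is $O_p(\kappa^{1/8})$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For one interval, Bernstein's inequality gives the bound without the factor $2$, except with probability $2\exp(-J^{1/4}/C)$. Partition $\mathbb R$ into $O(J)$ intervals, each a single point or of $F$-mass at most $1/J$. Take a union bound over the $O(J^2)$ unions of consecutive cells. Every interval lies between two such unions whose masses differ by at most $2/J$, and the claim follows.

(b) The first claim follows from summation by parts and Kolmogorov's inequality. For the second, split the indices into $K=\lceil\kappa^{-1/2}\rceil$ consecutive blocks of sizes $J_k\le2J/K$. Let $A_k$ be the sum of the $a_j$ in block $k$ and $A_k^*$ their largest absolute partial sum. Let $\bar d$ be the blockwise average of $d$. By Cauchy--Schwarz,
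\[
\Big|\sum_ja_j\bar d_j\Big|\le\Big(\sum_jd_j^2\Big)^{1/2}\Big(\sum_kA_k^2/J_k\Big)^{1/2}=O_p\big(\sqrt{J\kappa K}\big).
\]
Summation by parts within blocks gives $|\sum_ja_j(d_j-\bar d_j)|\le2\max_kA_k^*$. Doob's inequality gives $\E\max_k(A_k^*)^4\le CK(J/K)^2$. The total is $\sqrt J\,O_p(\kappa^{1/4}+\kappa^{1/8})$.
\end{proof}

Let $\hat Q$ be the quantile function of $\hat F$ and $\hat\Theta(q)\equiv\int_0^q\hat Q$. Put $\hat w(q)\equiv\inf\{\hat p(t):\hat F(t)=q\}$ for $q\in(0,1)$, and $\hat w(0)=\hat w(1)=0$.

\begin{lemma}\label{lem:algebra}
Problem \eqref{eq:firststage} has a solution, and $\hat h\circ\hat Q$ is the slope of the greatest convex minorant of $\hat\Theta+\hat w/\delta_n$. Moreover, $\min_jx_j\le\hat h\le\max_jx_j$ and
\begin{equation}\label{eq:foc}
\hat b=\delta_n\big(\Cov_n(x,\hat h(x))-\hat\Lambda\big)\le C\delta_n .
\end{equation}
\end{lemma}

\begin{proof}
Let $y_1<\dots<y_K$ be the distinct $x_j$, with $q_k=\hat F(y_k)$ and $q_0=0$. Given fitted values $\theta_1\le\dots\le\theta_K$, the smallest value of $\int\hat p\,dh$ is $\sum_{k<K}\hat w(q_k)(\theta_{k+1}-\theta_k)$. It is attained because $\hat p$ takes finitely many values. Up to a constant, the objective is therefore
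\[
\sum_k(q_k-q_{k-1})\bigg(y_k+\frac{\hat w(q_k)-\hat w(q_{k-1})}{\delta_n(q_k-q_{k-1})}-\theta_k\bigg)^2 .
\]
A weighted isotonic regression is solved by the slopes of the greatest convex minorant of its cumulative sum diagram (Robertson, Wright and Dykstra, 1988, Theorem 1.2.1). Here the diagram consists of the points $(q_k,\hat\Theta(q_k)+\hat w(q_k)/\delta_n)$.

If $h$ leaves $[y_1,y_K]$, clipping it to this interval lowers the penalty and does not worsen the fit. Finally, \eqref{eq:foc} is the first-order condition for shifting and rescaling $\hat h$.
\end{proof}

Let $\psi_t(x)\equiv\Pr(t+r\zeta<x)$. The smoothed version of a step function $h$ is $h^r\equiv h(-\infty)+\int\psi_t\,dh(t)$, so that $\tilde h=\hat h^r$. The derivative $\psi_t'$ is unimodal and vanishes outside $[t-(1-\eta)r,t+(1-\eta)r]$. For large $n$, it is at most $1/(2r(1-2\eta))\le1/r$ and has Lipschitz constant at most $1/(\eta r^2)$.

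Let $\mathcal H$ be the convex set of admissible step functions bounded by a fixed constant, chosen so that $\hat h\in\mathcal H$ on \eqref{eq:trunc}. Since $\psi_t(x)=\one\{t<x\}$ for $|x-t|>r$, every $h\in\mathcal H$ satisfies
\begin{equation}\label{eq:smooth}
\En|h^r(x)-h(x)|\le\frac{2r}{\lambda_n}\int\hat p\,dh,\qquad\max_j|h^r(x_j)-h^r(\pi_j)|\le C\eta .
\end{equation}
For $h=\hat h$, both bounds are negligible by \eqref{eq:foc}.

\begin{lemma}\label{lem:bias}
Let $R_j(t)\equiv\omega_ju_j\big(\psi_t(x_j)-\psi_t(\pi_j)\big)-\eps s_j\psi_t'(x_j)$. Then w.p.a.1, for all $t$,
\[
\Big|J^{-1/2}\sum_jR_j(t)\Big|\le(B_0/B+\kappa_n)\,\hat p(t)+\kappa_n .
\]
\end{lemma}

\begin{proof}
If $|x_j-t|>r$, then by \eqref{eq:trunc} $\psi_t'$ vanishes on the segment from $\pi_j$ to $x_j$. Taylor's formula thus gives
\[
\big|R_j(t)-\eps\omega_jc_j\psi_t'(\pi_j)\big|\le\frac{CL^3\eps^2}{\eta r^2}\,\omega_j\one\{|x_j-t|\le r\}.
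\]
Summed over $j$ and divided by $\sqrt J$, these errors are at most $CL^3\eta\,\hat p(t)$. For the means of the leading terms,
\[
J^{-1/2}\sum_j\eps\omega_j|\E c_j|\,\psi_t'(\pi_j)\le B_0\eps\sqrt J\,\frac{\hat F[t-r,t+r]}{2r(1-2\eta)}\le\frac{B_0}{B}\,\frac{\hat p(t)}{1-2\eta}.
\]
For the centered terms, apply Lemma \ref{lem:tools}(b) with $a_j=\omega_j(c_j-\E c_j)$. Since $\|(\psi_t'(\pi_j))_j\|_v\le3/r$, they contribute $O_p(\eps/r)=O_p(\eta^2)$ uniformly in $t$.
\end{proof}

\begin{lemma}\label{lem:stable}
There is a nonrandom $h_n\in\mathcal H$ such that $\En\big(\tilde h(\pi)-h_n^r(\pi)\big)^2\le\kappa_n$ w.p.a.1.
\end{lemma}

\begin{proof}
Let $\hat M$ be the objective in \eqref{eq:firststage}. With $p(t)\equiv\E\hat p(t)$, define the nonrandom objective
\[
M(h)\equiv\En\big(\pi-h^r(\pi)\big)^2+\frac2{\delta_n}\int p\,dh .
\]
Lemma \ref{lem:tools}(a) gives $\sup_t|\hat p(t)/p(t)-1|\le2J^{-1/8}$ w.p.a.1. Together with \eqref{eq:trunc}, \eqref{eq:smooth}, and the negligibility of $r\delta_n/\lambda_n$, this yields
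\[
|\hat M(h)-M(h)|\le\kappa_n\big(1+\hat M(h)\big)\qquad\text{for all }h\in\mathcal H .
\]
Choose $h_n\in\mathcal H$ with $M(h_n)\le\inf_{\mathcal H}M+1/n$. Since $\inf_{\mathcal H}M\le M(0)\le C$ and $\hat M(\hat h)\le\hat M(h_n)$, it follows that $M(\hat h)\le\inf_{\mathcal H}M+\kappa_n$. Smoothing and the penalty are linear in $h$, so
\[
\tfrac12\En\big(\tilde h(\pi)-h_n^r(\pi)\big)^2=M(\hat h)+M(h_n)-2M\big((\hat h+h_n)/2\big)\le\kappa_n .\qedhere
\]
\end{proof}

\subsection{Expansion of $\hat\tau$ and Coverage}\label{app:expansion}

Since $\En\hat f=0$ and $s_j^{YD}-\tau_0s_j^{DD}=s_j$,
\[
S\equiv\sqrt n\,\hat A(\hat\tau-\tau_0)=J^{-1/2}\sum_j\big(\omega_ju_j\hat f_j-\eps s_j\tilde h'(x_j)\big).
\]
Define $f_j\equiv h_n^r(\pi_j)-\En h_n^r(\pi)$, $T\equiv J^{-1/2}\sum_j\omega_ju_jf_j$, and $\sigma_n^2\equiv\Var(T)$.

\begin{lemma}\label{lem:expansion}
The following hold w.p.a.1.
\begin{enumerate}
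\item $|S-T|\le(B_0/B+\kappa_n)\hat b+\kappa_n$.
\item $|\En f^2-\hat\Lambda|\le\kappa_n$ and $|\hat A-\hat\Lambda-\hat b/\delta_n|\le\kappa_n$.
\item If $\hat\Lambda\ge1/\log n$, then $|\hat s-\sigma_n|\le\kappa_n$.
\end{enumerate}
Moreover, if $\En f^2\ge1/(2\log n)$, then $\sigma_n^2\ge1/(C\log n)$ and $\sup_y|\Pr(T\le y\sigma_n)-\Phi(y)|\le\kappa_n$.
\end{lemma}

\begin{proof}
(a) With $d_j\equiv\tilde h(\pi_j)-\En\tilde h(x)-f_j$,
\[
S-T=J^{-1/2}\sum_j\omega_ju_jd_j+\int J^{-1/2}\sum_jR_j(t)\,d\hat h(t).
\]
We have $\|d\|_v\le C$, and $\En d^2\le\kappa_n$ by Lemma \ref{lem:stable} and \eqref{eq:smooth}. Apply Lemma \ref{lem:tools}(b) to the first term and Lemma \ref{lem:bias} to the second.

(b) By Lemma \ref{lem:stable} and \eqref{eq:smooth}, the bounded sequences $f_j$, $\hat f_j$, and $\hat h(x_j)-\En\hat h(x)$ differ negligibly in mean square. The covariance correction in $\hat A$ is at most $C\eps^2L/r$. Now use \eqref{eq:foc}.

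(c) By (b), $\hat A\ge1/(2\log n)$. By (a) and \eqref{eq:foc}, $S=O_p(1+\lambda_n)$. Hence $\sqrt m(\hat\tau-\tau_0)=O_p\big((J^{-1/2}+\eps)\log n\big)$. Also $\En u=O_p(J^{-1/2})$, so $\max_j|\sqrt m\,\hat U_j-u_j|\le\kappa_n$. By \eqref{eq:trunc}, $\hat s^2$ therefore differs negligibly from $J^{-1}\sum_j\omega_j^2f_j^2u_j^2$. This average is $\sigma_n^2+O_p(J^{-1/2})$ by Chebyshev's inequality.

The last claim follows from Assumption \ref{as:tails}(a) and the Berry--Esseen bound $CJ^{-1/2}\sigma_n^{-3}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:valid}]
If $\En f^2<1/(2\log n)$, then $\hat\tau_-=-\infty$ w.p.a.1 by Lemma \ref{lem:expansion}(b). Otherwise, $\hat\tau_->\tau_0$ requires $\hat\Lambda\ge1/\log n$ and $S>(1+1/\log n)\hat b+z\hat s$. Since $B_0\le B$, Lemma \ref{lem:expansion} shows that w.p.a.1 this implies $T/\sigma_n>z-\kappa_n$. That event has probability $\alpha+o(1)$.
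\end{proof}

\subsection{The Limit of $\hat h$ and the Power of FIV}\label{app:limit}

\begin{lemma}\label{lem:gcm}
Let $\Theta_n$ be convex and uniformly Lipschitz on $[0,1]$, with $\Theta_n\to\Theta$ uniformly. Let $w_n,\bar w:[0,1]\to[0,\infty]$ vanish at $0$ and $1$. Suppose that, for each $q\in(0,1)$,
\begin{enumerate}[label=(\roman*)]
\item $\liminf_nw_n(q_n)\ge\bar w(q)$ for every sequence $q_n\to q$, and
\item $\limsup_nw_n(q_n)\le\bar w(q)$ for some sequence $q_n\to q$.
\end{enumerate}
Then the greatest convex minorants $\Gamma_n$ of $\Theta_n+w_n$ and $\Gamma$ of $\Theta+\bar w$ satisfy $\Gamma_n'\to\Gamma'$ in $L^2[0,1]$.
\end{lemma}

\begin{proof}
Conditions (i) and (ii) hold trivially at the endpoints. Since $\Gamma_n\ge\Theta_n$ with equality at the endpoints, the $\Gamma_n$ are uniformly Lipschitz, and $\Gamma$ is Lipschitz for the same reason. By (ii), any uniform subsequential limit of $\Gamma_n$ is a convex minorant of $\Theta+\bar w$, and so is at most $\Gamma$. By (i) and compactness, for each $\gamma>0$ we have $\Gamma-\gamma\le\Theta_n+w_n$ on $[0,1]$ for large $n$, and so $\Gamma_n\ge\Gamma-\gamma$. Thus $\Gamma_n\to\Gamma$ uniformly. Derivatives of convergent convex functions converge almost everywhere, and here they are bounded.
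\end{proof}

\begin{lemma}\label{lem:limit}
Let the $\pi_j$ be i.i.d.\ from $G$ and let $\inf_n\delta_n>0$. Suppose that \eqref{eq:price} holds for $W_n/\delta_n$ with limit $\bar w$. Let $h$ be the slope of the greatest convex minorant of $\Theta+\bar w$. Then $\hat h\circ\hat Q\pto h$ and $\hat Q\pto Q$ in $L^2[0,1]$. In particular, $\hat\Lambda\pto\Var(h)$ and $\hat b/\delta_n\pto\Cov(Q,h)-\Var(h)$.
\end{lemma}

\begin{proof}
W.p.a.1, $\max_j|x_j-\pi_j|\le\eta r/2$ and the bound of Lemma \ref{lem:tools}(a) holds for $\xi_j=\pi_j$. It suffices to prove convergence along any sequence of samples with these two properties. Along such a sequence, $\hat F$ converges weakly to $G$ with bounded support. Hence $\hat Q\to Q$ in $L^2$ and $\hat\Theta\to\Theta$ uniformly.

Let $W_n^\pm$ be $W_n$ with radii $(1\pm\eta)r$. Uniformly in $t$,
\begin{gather*}
(1-o(1))W_n^-(t)\le\hat p(t)\le(1+o(1))W_n^+(t)+o(1),\\
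|\hat F(t)-G(t)|\le2r\hat p(t)/\lambda_n+o(1).
\end{gather*}
Because $r\delta_n/\lambda_n\to0$, the second bound tends to zero along any $t_n$ for which $\hat p(t_n)/\delta_n$ is bounded.

I now check the conditions of Lemma \ref{lem:gcm} for $w_n=\hat w/\delta_n$. For (i), suppose that $q_n\to q$ and that $w_n(q_n)$ is bounded along a subsequence. The points $t_n$ attaining $\hat w(q_n)$ then have $G(t_n)\to q$, so $\liminf w_n(q_n)\ge\liminf W_n^-(t_n)/\delta_n\ge\bar w(q)$ along that subsequence. For (ii), suppose that $\bar w(q)<\infty$. A diagonal argument gives $t_n$ with $G(t_n)\to q$ and $\limsup W_n^+(t_n)/\delta_n\le\bar w(q)$. Take $q_n=\hat F(t_n)$. Lemmas \ref{lem:algebra} and \ref{lem:gcm} complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
When $\hat\tau_-$ is finite, $\hat\tau_->\tau_0-\delta_n/\sqrt n$ holds if and only if $S-(1+1/\log n)\hat b-z\hat s+\delta_n\hat A>0$. At a benchmark $B_0=0$, so by Lemma \ref{lem:expansion} and \eqref{eq:foc} the left-hand side equals
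\begin{equation}\label{eq:power}
T+\delta_n\hat\Lambda-z\sigma_n+o_p(1+\delta_n).
\end{equation}
Lemma \ref{lem:limit} with $\bar w=w/\delta$ gives $\hat\Lambda\pto\Lambda(\delta)>0$, so $\hat\tau_-$ is finite w.p.a.1. Since $\E[u_j^2\mid\pi_j]=\sigma^2/\omega_j$, we have $\sigma_n^2=\sigma^2\En f^2\pto\sigma^2\Lambda(\delta)$. The claim follows from $T/\sigma_n\dto N(0,1)$.
\end{proof}

\subsection{The Power Envelope}\label{app:lower}

The next lemma is the main step. It takes a law under which a false coefficient $\tau^\circ$ violates the exclusion restriction, and removes the violation by redefining the latent leniencies. The observed data are left unchanged.

\begin{lemma}\label{lem:relabel}
Let Assumption \ref{as:rate} hold. Suppose that dockets are independent, $\pi_j\sim G$, and the cases of judge $j$ are exchangeable given $\pi_j$. For given $\beta^\circ$ and $\tau^\circ$, let $U_{ij}^\circ\equiv Y_{ij}-\beta^\circ-D_{ij}\tau^\circ$, and define $u_j^\circ$ and $c_j^\circ$ like $u_j$ and $c_j$ with $U^\circ$ in place of $U$. Suppose that:
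\begin{enumerate}[label=(\roman*)]
\item Assumption \ref{as:tails} holds with $U^\circ$ in place of $U$, and $\E[c_j^\circ\mid\pi_j]\to0$ uniformly.
\item $\E[u_j^\circ\mid\pi_j]=\phi_n(\pi_j)/\sqrt J$, where $\sup|\phi_n|=o(\sqrt J)$.
\item The function $H_n(t)\equiv\int_{(t,\infty)}\phi_n\,dG$ is nonnegative, and there is a $\gamma\in(0,1)$ such that, for each fixed $y>0$, all large $n$, and all $t$,
\begin{equation}\label{eq:capacity}
\sup_{[t,t+y\eps]}H_n\le(1-\gamma)\lambda_n\frac{G(t,t+y\eps]}{y\eps}.
\end{equation}
\end{enumerate}
Then there are leniencies $\pi_j^\circ$ with which the same observed data satisfy Assumptions \ref{as:rate}--\ref{as:tails} with coefficient $\tau^\circ$.
\end{lemma}

\begin{proof}
The construction is carried out independently for each judge, so I drop the index $j$. By (i), the conditional second moment of $u^\circ$ is bounded below and its fourth moment is bounded above. By (ii), its conditional mean tends to zero. Hence its positive part satisfies $\E[u_+^\circ\mid\pi]\ge a_0$ for a constant $a_0>0$.

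Fix a large constant $M$. In this proof, $C$ does not depend on $M$. Put $\ell\equiv M^2\eps$ and $t_k\equiv k\ell$ for integers $k$. Define the blocks $I_k\equiv(t_k,t_{k+1}]$, their masses $p_k\equiv G(I_k)$, and their left ends $A_k\equiv(t_k,t_k+M\eps]$.

\emph{Step 1: Labels.} Let $\theta_k\equiv0$ if $H_n(t_k)=0$, and otherwise
\[
\theta_k\equiv\frac{H_n(t_k)}{\sqrt J\,\E[u_+^\circ\one\{\pi\in A_k\}]}.
\]
By \eqref{eq:capacity} with $y=M$, we have $H_n(t_k)/\sqrt J\le B\,G(A_k)/M$. Hence $\theta_k\le B/(a_0M)\le1$ for large $M$. A judge with $\pi\in I_k$ receives the label $K=k$, with one exception. If $\pi\in A_k$ and $u^\circ>0$, then with probability $\theta_k$ the judge receives the label $k-1$. Call this event $E_k$. By construction,
\begin{equation}\label{eq:flow}
\{K=k\}=\big(\{\pi\in I_k\}\setminus E_k\big)\cup E_{k+1},\qquad\E[u^\circ\one_{E_k}]=H_n(t_k)/\sqrt J .
\end{equation}

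Few judges are moved. Indeed, $\theta_kG(A_k)\le H_n(t_k)/(a_0\sqrt J)$. By \eqref{eq:capacity} with $y=M^2$, both $H_n(t_k)/\sqrt J$ and $H_n(t_{k+1})/\sqrt J$ are at most $Bp_k/M^2$. So for any function $\xi\ge0$ of the docket with $\E[\xi\mid\pi]\le\bar\xi$,
\begin{equation}\label{eq:few}
\E[\xi\one_{E_k}]+\E[\xi\one_{E_{k+1}}]\le C\bar\xi\,p_k/M^2 .
\end{equation}
In particular, $|\Pr(K=k)-p_k|\le Cp_k/M^2$.

\emph{Step 2: Exclusion.} By \eqref{eq:flow},
\[
\sqrt J\,\E[u^\circ\one\{K=k\}]=\big(H_n(t_k)-H_n(t_{k+1})\big)-H_n(t_k)+H_n(t_{k+1})=0 .
\]
Define $\pi^\circ\equiv\E[x\mid K]$ and $V_i^\circ\equiv D_i-\pi^\circ$. The label depends on the cases only through their mean, so they are exchangeable given $K$. Therefore $\E[U_i^\circ\mid K]=\E[V_i^\circ\mid K]=0$ for every $i$.

\emph{Step 3: Tails.} For large $M$, \eqref{eq:few} transfers the tail bounds and the second moment lower bound in (i) from conditioning on $\pi$ to conditioning on $K$, up to constant factors. On $\{K=k\}$ we have $\pi\in(t_k,t_k+2\ell]$, and so $|\pi^\circ-\pi|\le(2M^2+C)\eps$. Thus $\sqrt m\,\bar V^\circ$ differs from $v$ by a bounded amount. Within-judge sample covariances do not change. Assumption \ref{as:tails} therefore holds given $K$, with a constant that depends on $M$.

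\emph{Step 4: Dependence.} The analogue of $c$ for $(U^\circ,V^\circ)$ is $c^*\equiv c^\circ+u^\circ(\pi-\pi^\circ)/\eps$. By Step 2, $\pi^\circ$ may be replaced by any constant on $\{K=k\}$, so
\[
\E[c^*\one\{K=k\}]=\E[c^\circ\one\{K=k\}]+\eps^{-1}\E[u^\circ(\pi-t_k)\one\{K=k\}].
\]
By (i) and \eqref{eq:few}, the first term is at most $(o(1)+C/M^2)p_k$ in absolute value. For the second, Fubini's theorem and \eqref{eq:flow} give
\begin{align*}
\sqrt J\,\E[u^\circ(\pi-t_k)\one\{\pi\in I_k\}]&=\int_{I_k}H_n(t)\,dt-\ell H_n(t_{k+1}),\\
\sqrt J\,\E[u^\circ(\pi-t_k)\one_{E_k}]&\in[0,\ M\eps H_n(t_k)],\\
\sqrt J\,\E[u^\circ(\pi-t_k)\one_{E_{k+1}}]&\in[\ell H_n(t_{k+1}),\ (\ell+M\eps)H_n(t_{k+1})].
\end{align*}
Take the first line, subtract the second, and add the third. By \eqref{eq:capacity},
\[
\eps^{-1}\big|\E[u^\circ(\pi-t_k)\one\{K=k\}]\big|\le\frac{\ell+M\eps}{\eps\sqrt J}\sup_{[t_k,t_{k+1}]}H_n\le\Big(1+\frac1M\Big)(1-\gamma)Bp_k .
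\]
Consequently,
\[
|\E[c^*\mid K]|\le\frac{(1+1/M)(1-\gamma)B+C/M^2+o(1)}{1-C/M^2}\le B
\]
when first $M$ and then $n$ is large. Since $\pi^\circ$ is a function of $K$, every bound established given $K$ also holds given $\pi^\circ$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
Let $\tau^\circ\equiv\tau_0-\delta/\sqrt n$ and $\beta^\circ\equiv\beta_0+\delta\mu/\sqrt n$, so that $u_j^\circ=u_j+\delta(x_j-\mu)/\sqrt J$. Its conditional mean is $\delta(\pi_j-\mu)/\sqrt J$. I split this mean into a part that Lemma \ref{lem:relabel} can absorb and a remainder that is removed by changing the law.

\emph{Step 1: The split.} The function $\Psi\equiv\delta(\Gamma_\delta-\Theta)$ is Lipschitz, with $0\le\Psi\le w$ and $\Psi'=\delta(h_\delta-Q)$. Fix $\gamma\in(0,1)$ and let $\Psi_\gamma\equiv(1-\gamma)(\Psi-\gamma)_+$. Represent $\pi=Q(R)$ with $R$ uniform on $(0,1)$, and define the bounded functions
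\[
\phi(\pi)\equiv-\E[\Psi_\gamma'(R)\mid\pi],\qquad e(\pi)\equiv\delta(\pi-\mu)-\phi(\pi).
\]
Since $\{\pi>t\}=\{R>G(t)\}$, we have $H(t)\equiv\int_{(t,\infty)}\phi\,dG=\Psi_\gamma(G(t))\ge0$. Also, $\Psi'=0$ almost everywhere on $\{\Psi=0\}$, so $\Psi_\gamma'\to\Psi'$ in $L^2$ as $\gamma\downarrow0$. By Jensen's inequality and $\int h_\delta=\mu$,
\begin{equation}\label{eq:norm}
\E\,e(\pi)^2\le\int_0^1\big(\delta(Q-\mu)+\Psi_\gamma'\big)^2\ \longrightarrow\ \delta^2\Lambda(\delta)\qquad\text{as }\gamma\downarrow0 .
\end{equation}

\emph{Step 2: $H$ satisfies \eqref{eq:capacity}.} Suppose not. Along a subsequence there are then intervals $I_n=(t_n,t_n+y\eps]$ and points $t_n'$ in their closures with
\[
\big(\Psi(G(t_n'))-\gamma\big)_+>\lambda_nG(I_n)/(y\eps).
\]
The left-hand side is bounded, so $G(I_n)=O(J^{-1/2})$. Passing to a further subsequence, $G$ converges uniformly on the closure of $I_n$ to some $q$. The left-hand side is positive, so $\Psi(q)\ge\gamma$ and $q\in(0,1)$. Apply \eqref{eq:price} at the midpoints of $I_n$ with $\rho_n=(1-1/n)y\eps/2$. This gives $w(q)\le\Psi(q)-\gamma$, which contradicts $\Psi\le w$.

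\emph{Step 3: Changing the law.} Let $\tilde u_j$ be $u_j\one\{|u_j|\le J^{1/4}\}$ minus its mean given $\pi_j$. Both $\E[\tilde u_j^2\mid\pi_j]$ and $\E[u_j^\circ\tilde u_j\mid\pi_j]$ equal $\sigma^2/\omega_j+o(1)$, uniformly. Define $P_n^\circ$ by
\[
\frac{dP_n^\circ}{dP_n}\equiv\prod_j(1+\xi_j),\qquad\xi_j\equiv-\frac{e(\pi_j)\,\tilde u_j}{\sqrt J\,\E[u_j^\circ\tilde u_j\mid\pi_j]}.
\]
We have $\E[\xi_j\mid\pi_j]=0$ and $|\xi_j|\le CJ^{-1/4}$. So $P_n^\circ$ is a probability law for large $n$, under which dockets are independent, $\pi_j\sim G$, and cases are conditionally exchangeable. Under $P_n^\circ$, the conditional mean of $u_j^\circ$ is exactly
\[
\big(\delta(\pi_j-\mu)-e(\pi_j)\big)/\sqrt J=\phi(\pi_j)/\sqrt J .
\]
Furthermore,
\begin{equation}\label{eq:ccirc}
c_j^\circ=c_j+\frac{\delta}{\sqrt J}\Big((x_j-\mu)v_j-\frac{\eps s_j^{VV}}{\omega_j}\Big).
\end{equation}
At the benchmark $\E[c_j\mid\pi_j]=0$, and the docket densities $1+\xi_j$ tend to one uniformly. Hence condition (i) of Lemma \ref{lem:relabel} holds under $P_n^\circ$. By the lemma, the law of the observed data under $P_n^\circ$ belongs to the model with coefficient $\tau^\circ$. Validity implies $\limsup_nP_n^\circ(L_n>\tau^\circ)\le\alpha$.

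\emph{Step 4: Testing.} Because $\sum_j\omega_j=J$, we have $\sum_j\E\xi_j^2\to d^2\equiv\E\,e(\pi)^2/\sigma^2$. The $\xi_j$ are independent and uniformly small. Hence, under $P_n$,
\[
\log\frac{dP_n^\circ}{dP_n}=\sum_j\xi_j-\frac12\sum_j\xi_j^2+o_p(1)\dto N(-d^2/2,d^2).
\]
By Le Cam's third lemma (van der Vaart, 1998, Example 6.7), the limit under $P_n^\circ$ is $N(d^2/2,d^2)$. The Neyman--Pearson lemma then gives $\limsup_nP_n(L_n>\tau^\circ)\le\Phi(d-z)$. If $d=0$, the same bound holds because the two laws merge in total variation. Let $\gamma\downarrow0$ and use \eqref{eq:norm}.
\end{proof}

\subsection{Proofs of the Remaining Results}\label{app:rest}

\begin{proof}[Proof of Proposition \ref{prop:price}]
Fix $q$ and let $T_\gamma\equiv\{t:|G(t)-q|<\gamma\}$. By right-continuity of $G$, this set is either empty or an interval of positive length.

(a) By Lebesgue's differentiation theorem, $W_n(t)\to\lambda g(t)$ for almost every $t$. Hence $\limsup_nW_n(q,\gamma)\le\essinf_{T_\gamma}\lambda g$. Conversely, take $t\in T_\gamma$. If the window $[t-\rho_n,t+\rho_n]$ has mass at least $\gamma$, then $W_n(t)\ge\gamma\lambda_n/(2\rho_n)$, which diverges because $\lambda_n/\rho_n=\sqrt J\,n^{o(1)}$. Otherwise the window lies in $T_{2\gamma}$, and $W_n(t)\ge\lambda_n\essinf_{T_{2\gamma}}g$. Let $n\to\infty$ and then $\gamma\downarrow0$.

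(b) For an open interval $O\subset(0,1)$ with rational endpoints and for $y>0$, define
\[
\Xi_n(O,y)\equiv\frac{\log\inf\{G[t-n^{-y},t+n^{-y}]:G(t)\in O\}}{\log n}\in[-\infty,\infty].
\]
This is nonincreasing in $y$. By Helly's theorem and diagonalization, it converges along a subsequence to some $\Xi(O,y)$ for all $O$ and $y$. If $\Xi(O,\cdot)$ is continuous at $a/2$, then for every admissible $\rho_n$,
\[
\frac{\log\inf\{W_n(t):G(t)\in O\}}{\log n}\to\frac{1-a}2+\Xi(O,a/2).
\]
The limit is strictly decreasing in $a$ where it is finite, so it vanishes for at most one $a$. Discard these values and the discontinuity points, which are countably many in total. For any other $a$, each infimum tends to $0$ or to $\infty$. Then \eqref{eq:price} holds with $w(q)=0$ if the limit is $0$ for all $O\ni q$, and with $w(q)=\infty$ otherwise.

(c) A nonempty $T_\gamma$ contains an open interval of mass zero, so $W_n(q,\gamma)=0$ for large $n$. If $T_\gamma$ is empty, then $W_n(q,\gamma)=\infty$.
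\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:types}]
Since $G$ is nondegenerate, $\Theta(q)<\mu q$ on $(0,1)$. Also, $\Lambda(\delta)=0$ if and only if $\Gamma_\delta$ is the chord $\mu q$. Hence
\begin{equation}\label{eq:positive}
\Lambda(\delta)>0\iff w(q)/\delta<\mu q-\Theta(q)\ \text{ for some }q\in(0,1).
\end{equation}

(a) If $w=\infty$ on $(0,1)$, then $\Lambda(\delta)=0$ for all $\delta$, and Theorem \ref{thm:main}(a) rules out $L_n-\tau_0=O_p(n^{-1/2})$. Otherwise $\Lambda(\delta)>0$ for large $\delta$, and Lemmas \ref{lem:expansion} and \ref{lem:limit} give $\hat\tau_--\tau_0=O_p(n^{-1/2})$.

(b) Let $\bar w$ be $0$ where $w=0$ and $\infty$ elsewhere. The greatest convex minorant of $\Theta+\bar w$ equals $\Theta$ where $w=0$ and is linear on each type, so its slope is $h_0$. Since $w$ is lower semicontinuous, Lemma \ref{lem:gcm} applies to $w/\delta$ as $\delta\downarrow0$ and gives $h_\delta\to h_0$ in $L^2$. As in \eqref{eq:positive}, $\Lambda_0>0$ if and only if $w$ vanishes somewhere in $(0,1)$.

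A conventional bound with variance $s^2$ has limiting power $\Phi(\delta/s-z)$. Theorem \ref{thm:main}(a) forces $s^2\Lambda(\delta)\ge\sigma^2$ for all $\delta$, and hence $s^2\Lambda_0\ge\sigma^2$.

Conversely, let $\Lambda_0>0$, and note that $\Cov(Q,h_0)=\Lambda_0$. By Lemma \ref{lem:limit} and a diagonal argument, $\hat\Lambda\pto\Lambda_0$ and $\hat b/\delta_n\pto0$ if $\delta_n\downarrow0$ slowly enough. Lemma \ref{lem:expansion} then gives $\sqrt n(\hat\tau_--\tau_0)=(T-z\sigma_n)/\Lambda_0+o_p(1)$ with $\sigma_n^2\pto\sigma^2\Lambda_0$, as required.

(c) The first claim follows from $\Var(\pi)-\Lambda_0=\int(Q-h_0)^2$. For the second, use Proposition \ref{prop:price}(a). If $\essinf g>0$ on $(t_1,t_2)$, then $w>0$ on the ranks $(G(t_1),G(t_2-))$, and $Q$ is not constant there. If there is no such interval, then $w(q)>0$ only when some $T_\gamma$ is empty. In that case $Q$ is constant near $q$, and so it is constant on each type.
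\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:normal}]
(a) Here $h_\delta=h_0$ and $\Cov(Q,h_0)=\Lambda_0$. Lemma \ref{lem:limit} gives $\hat\Lambda\pto\Lambda_0$ and $\hat b\pto0$. Since $B_0\le C$, Lemma \ref{lem:expansion} gives $S=T+o_p(1)$ and both claims.

(b) I treat the perturbed case and build $\hat F$, $\hat p$, and $\hat h$ from the $\hat x_j$. W.p.a.1, $|\hat x_j-\pi_j|\le\eps(|v_j|+1)\le\eta r/2$ for all $j$. This is the only property of the judge means used in Lemma \ref{lem:algebra}, \eqref{eq:smooth}, and Lemma \ref{lem:limit}. Since $h_\delta=Q$, they give $\hat b\pto0$, $\En(\tilde h(\pi)-\pi)^2\pto0$, and the first limit. Lemma \ref{lem:tools}(b) then yields $J^{-1/2}\sum_j\omega_ju_j(\tilde h(\pi_j)-\pi_j)\pto0$. Next, uniformly in $t$,
\begin{align*}
J^{-1/2}\sum_j\omega_j|u_j|\,|\psi_t(\hat x_j)-\psi_t(\pi_j)|
&\le\frac{\eps}{r\sqrt J}\sum_j\omega_j|u_j|(|v_j|+1)\one\{|\pi_j-t|\le(1-\eta/2)r\}\\
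&\le C\hat p(t)+O_p(\eta^2).
\end{align*}
The last step replaces $|u_j|(|v_j|+1)$ by its bounded conditional mean, using Lemma \ref{lem:tools}(b), and notes that the indicator implies $|\hat x_j-t|\le r$. Integrating against $d\hat h$ gives $C\hat b+o_p(1)=o_p(1)$, and the second limit follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:slow}]
In both parts, let $\delta_n=\Delta\sqrt n/m=\Delta\lambda_n/B$.

(a) Apply Lemma \ref{lem:relabel} to the benchmark itself, with $\tau^\circ=\tau_0-\Delta/m$, $\beta^\circ=\beta_0+\Delta\mu/m$, and $\phi_n(\pi)=\delta_n(\pi-\mu)$. Since $\delta_n/\sqrt J=\Delta\eps\to0$, conditions (i) and (ii) hold, using \eqref{eq:ccirc} with $\delta_n$ in place of $\delta$. We have $H_n=\delta_n\chi g\ge0$ on the support of $G$ and $H_n=0$ outside it. Choose $\gamma$ with $\Delta/\Delta^*<1-\gamma$.

For intervals inside the support, \eqref{eq:capacity} holds for large $n$ because $g$ is uniformly continuous and bounded away from zero. Any other interval of length $y\eps$ meets the support in a piece of length $l\ge0$ adjacent to an endpoint. There $H_n\le C\delta_nl$, while the right-hand side of \eqref{eq:capacity} is at least $\lambda_nl/(Cy\eps)$. So \eqref{eq:capacity} holds there too. The law of the data at the benchmark is thus also a law in the model with coefficient $\tau^\circ$, and validity gives the claim.

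(b) The proof of Proposition \ref{prop:price}(a), with $\lambda_n/\delta_n=B/\Delta$ in place of $\lambda_n$, shows that Lemma \ref{lem:limit} applies with $\bar w(q)=(B/\Delta)g(Q(q))$. Moreover, $\mu q-\Theta(q)=\chi(Q(q))g(Q(q))$. As in \eqref{eq:positive}, $\Delta>\Delta^*$ implies that $\hat\Lambda$ has a positive limit. Since $\delta_n\to\infty$, expression \eqref{eq:power} is positive w.p.a.1.

Finally, the minorant is at most $\mu q$. Wherever $\chi(Q(q))<B/\Delta$, it therefore lies strictly below $\Theta+\bar w$ and is locally linear.
\end{proof}

\end{document}
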